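\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,mathtools,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
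\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Minimax Rates for Mixtures of Spherical Gaussians\\ and Heat Kernels with Unequal Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a mixture of $k$ isotropic normal distributions whose weights, means and variances are all unknown, with no separation between the components. We take the components to be heat kernels, so the model is defined on every complete Riemannian manifold with Ricci curvature bounded below. On the real line the Wasserstein rate is known to be $n^{-1/(8k-4)}$. We show that in every dimension greater than one it is $n^{-1/(4k-2)}$, the same as for a known common variance. We also find the local minimax rates, and we prove that on compact manifolds maximum likelihood attains all these rates without logarithmic factors. For spherical Gaussians in $\R^d$ we obtain the rate $\min\{1,(d/n)^{1/4}\}+n^{-1/(4k-2)}$, uniformly in $d\geq2$. The proof builds on the principle behind the joint estimation of diffusion mean and diffusion variance: the heat equation ties the variance to the trace of the Hessian in the mean. Its trace-free part, which is absent on the line, turns out to suffice for separating the components.
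\end{abstract}

\section{Introduction}

Data drawn from several unlabeled populations are commonly described by a finite mixture of normal distributions. One of the basic versions of this model gives each population a mean and a single variance parameter of its own. Such mixtures of \emph{spherical Gaussians} are used in model based clustering, cf.\ \citet{BR93}, and they are a standard object of learning theory, cf.\ \citet{VW04,HK13,RV17}. They also extend naturally to data on a Riemannian manifold, where the heat kernel $p(x,y,t)$ plays the role of the isotropic normal density with mean $y$ and variance $t$.

The parameters of a mixture with $k$ components are collected in its \emph{mixing measure}, and following \citet{N13} the estimation error is measured in Wasserstein distance. When components may overlap, this error decays more slowly than $n^{-1/2}$ in the sample size $n$, as was found by \citet{C95}. \citet{HK18} showed that the minimax rate is $n^{-1/(4k-2)}$ for one-parameter families that are \emph{strongly identifiable}, meaning that the parameter derivatives of the density are linearly independent up to a sufficient order. This was extended to several parameters by \citet{WMN23}. For Gaussians with a known common variance, \citet{WY20} reached the rate by a method of moments, and \citet{DWYZ23} found its exact dependence on the dimension.

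With unknown variances strong identifiability is lost, because the heat equation is a linear relation between parameter derivatives. The consequences for overfitted mixtures were studied by \citet{HN16}, whose conjecture on the pointwise rate was recently proved by \citet{ZZ26}. The minimax rates deteriorate too. A common unknown variance on the line leads to $n^{-1/(4k)}$ \citep{WY20}, and a common unknown covariance matrix in $\R^d$ to $(d/n)^{1/(4k)}$ \citep{B26}. For unequal covariances, \citet{MV10} established a polynomial rate and \citet{HP15} found the exponent $1/12$ for two components, see also \citet{MH20}. The closest result to ours is that of \citet{Z26}: with a separate, unrestricted covariance matrix for each of $k\geq 2$ components, the rate in every fixed dimension is $n^{-1/(8k-4)}$ for the mixing measure and for the means, and $n^{-1/(4k-2)}$ for the covariances.

This settles the spherical model only on the line. Placing a slow univariate example along a line in $\R^d$ changes the variance in one direction, so its components are no longer spherical. For $d\geq2$, the best general bounds that we know of for the minimax risk are $n^{-1/(4k-2)}$ from below and $n^{-1/(8k-4)}$ from above. For mixtures of heat kernels with unknown times on curved spaces we know of no upper bound.

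In this paper we close the gap. For the mixtures
\begin{equation*}
p_G(x)=\sum_{j=1}^k w_j\,p(x,y_j,t_j),\qquad G=\sum_{j=1}^k w_j\,\delta_{(y_j,t_j)},
\end{equation*}
with parameters in a compact set with non-empty interior, on any complete manifold of dimension at least two with Ricci curvature bounded below, we prove that
\begin{equation*}
\inf_{G_n}\ \sup_{G}\ \E_G\big[W_1(G_n,G)\big]\asymp n^{-1/(4k-2)}.
\end{equation*}
Thus not knowing the $k$ variances has no effect on the rate, although the family is not strongly identifiable in any dimension. For two components, accuracy $\eps$ requires of order $\eps^{-12}$ observations on the line, but only $\eps^{-6}$ in the plane or on the sphere.

Our starting point is the work of \citet{EHHS23} on \emph{diffusion means}. They estimate the origin $y$ and the time $t$ of one Brownian motion jointly by maximum likelihood. In their Section 4.3 the heat equation is used to exchange the derivative in $t$ for the trace of the Hessian in $y$, which under a mild condition excludes slow convergence (smeariness) in all directions at once. We take from them the model, the estimator and this exchange. Our argument rests on the fact that the exchange involves the trace and nothing else. If several components collapse and we magnify $y$ and $t$ by the \emph{same} factor, the heat equation turns into the flat Laplace equation in $y$, with $t$ as a free parameter. On the line its solutions are affine in $y$. In higher dimension they include all polynomials in $y_1+\mathrm{i}y_2$ and $t$, and such polynomials separate points as efficiently as arbitrary ones do.

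Two further ideas come from elsewhere. The decomposition of a collapsing configuration into nested clusters is due to \citet{HK18}. Harmonic test functions built from complex null vectors are a classical tool in inverse problems, cf.\ \citet{Cal80}, and were used to locate point sources by \citet{EH00}. Our results are the following.
\begin{enumerate}
\item An inequality with optimal exponent that bounds the Wasserstein distance between two mixing measures by a weak distance between their densities (Theorem \ref{thm:inverse} and Corollary \ref{cor:inverse}).
\item The minimax rate $n^{-1/(4k-2)}$, and the local minimax rate $n^{-1/(4(k-k_0)+2)}$ around a mixture with $k_0$ components (Theorems \ref{thm:global} and \ref{thm:local}).
\item A proof that on compact manifolds the joint maximum likelihood estimator attains both rates, without logarithmic loss and without knowledge of $k_0$.
\item The minimax rate for spherical Gaussians with unequal variances in $\R^d$, with sharp dependence on both $n$ and $d$ (Theorem \ref{thm:highdim}).
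\end{enumerate}

Section 2 collects what we need about heat kernels and mixing measures. Section 3 introduces the model and proves the main inequality. The statistical rates are derived in Section 4 and applied to high-dimensional Gaussian data in Section 5. Three auxiliary lemmas are proved in the appendix.

\section{Background}

\subsection{Heat Kernels}

Throughout, $\cM$ is a connected, geodesically complete Riemannian manifold without boundary, of dimension $m\geq2$, whose Ricci curvature is bounded below. The heat kernel $p(x,y,t)$ of $\frac12\Delta$ is smooth, positive and symmetric in $x$ and $y$, and it is a probability density in $x$, see \citet{G09}. We write $\cZ=\cM\times(0,\infty)$ for space-time with the product Riemannian metric, $\theta=(y,t)$ for its points, and $p(x,\theta)=p(x,y,t)$. Distances in both $\cM$ and $\cZ$ are denoted by $\dist$.

\begin{definition}
A smooth function $h:\cZ\to\R$ is \emph{caloric} if $\cL h=0$, where $\cL=\frac12\Delta_y-\partial_t$.
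\end{definition}

Constants are caloric, and so are $p(x,\cdot)$ and its derivatives with respect to $x$. For $f\in C_c^\infty(\cM)$, the expected value of $f$ under a single component is the caloric function
\begin{equation*}
h_f(\theta)=\int_\cM f(x)\,p(x,\theta)\,dx.
\end{equation*}

For the lower bounds we need Gaussian estimates. Every $\theta_0=(y_0,t_0)$ has a neighborhood $V$ such that
\begin{equation}\label{eq:gauss}
C^{-1}e^{-0.6\dist(x,y_0)^2/t_0}\leq p(x,\theta)\leq Ce^{-0.4\dist(x,y_0)^2/t_0},\qquad x\in\cM,\ \theta\in V.
\end{equation}
Indeed, the Harnack inequality and the upper bound of \citet[Theorem 2.2 and Corollary 3.1]{LY86} give bounds with exponents $-\dist(x,y)^2/((2\mp\eta)t)$ for every small $\eta>0$. By the Bishop--Gromov inequality, the volume factors in the upper bound grow at most exponentially in $\dist(x,y_0)$, so they can be absorbed. Since $p(x,\cdot)$ is caloric, interior estimates extend the upper bound in \eqref{eq:gauss} to each derivative in $\theta$, on a smaller neighborhood and with a constant that does not depend on $x$.

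\subsection{Mixing Measures}

Fix a compact set $\Theta\subset\cZ$ with non-empty interior, and let $\cG_k$ be the set of probability measures on $\Theta$ with at most $k$ atoms. For $q\geq1$, the Wasserstein distance is given by $W_q(G,G')^q=\min\E[\dist(\theta,\theta')^q]$, where the minimum is over all couplings of $\theta\sim G$ and $\theta'\sim G'$. It increases with $q$, and $\cG_k$ is compact for $W_1$. We put
\begin{equation*}
\cG_k(G_0,\eta)=\{G\in\cG_k: W_1(G,G_0)\leq\eta\}.
\end{equation*}

It is convenient to work with the signed measure $\nu=G-G'$ and with a substitute for $W_q^q$ that carries a scale. Fix an integer $q\geq1$. For $\rho>0$ and a non-zero finitely supported signed measure $\nu$ on $\cZ$, let
\begin{equation*}
S_\rho(\nu)=\max_{\emptyset\neq A\subset\supp\nu}|\nu(A)|\,\min\Big\{1,\frac{\dist(A,\supp\nu\setminus A)}{\rho}\Big\}^q,
\end{equation*}
where the distance to the empty set is infinite. We write $\nu(h)=\int h\,d\nu$. The last part of the next lemma is a variant of an estimate of \citet{HK18}. The proof is in Appendix \ref{app:transport}.

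\begin{lemma}\label{lem:transport}
The functionals $S_\rho$ have the following properties.
\begin{enumerate}
\item If $\nu$ and $\nu'$ have disjoint supports, then $S_\rho(\nu+\nu')\leq S_\rho(\nu)+S_\rho(\nu')$.
\item If $0<\eps=\diam\supp\nu\leq\rho$, then $S_\rho(\nu)\leq\max\{(\eps/\rho)^qS_\eps(\nu),\,|\nu(\cZ)|\}$.
\item If $G\neq G'$ belong to $\cG_k$, then $W_q(G,G')^q\leq(2k)^{q+1}\max\{1,\diam\Theta\}^q\,S_1(G-G')$.
\end{enumerate}
\end{lemma}

Finally we choose a weak norm for measures on $\cM$. Let $U_1,U_2,\ldots$ be a basis of the topology of $\cM$ consisting of non-empty sets, and pick non-zero functions $f_j\in C_c^\infty(U_j)$ with $0\leq f_j\leq1$. For a finite signed measure $\mu$ on $\cM$ let
\begin{equation*}
|\mu|_*=\Big(\sum_{j\geq1}2^{-j}\mu(f_j)^2\Big)^{1/2}.
\end{equation*}
A continuous function $u$ with $\int f_ju\,dx=0$ for all $j$ vanishes identically, since otherwise it has a strict sign on some $U_j$.

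\section{Diffusion mixtures}

In this section we define the model and prove that the density of a mixture controls its mixing measure. Subsection \ref{sub:harmonic} describes caloric functions at small scales, and Subsection \ref{sub:clusters} uses this description to follow a cluster of atoms as it collapses. The main inequality is deduced in Subsection \ref{sub:proof}.

\begin{definition}
For a finitely supported signed measure $\nu$ on $\cZ$, let
\begin{equation*}
p_\nu(x)=\int p(x,\theta)\,d\nu(\theta),\qquad \|\nu\|=|p_\nu\,dx|_*=\Big(\sum_{j\geq1}2^{-j}\nu(h_{f_j})^2\Big)^{1/2}.
\end{equation*}
For $G\in\cG_k$, the distribution $\bP_G=p_G\,dx$ is the \emph{diffusion mixture} with mixing measure $G$.
\end{definition}

Note that $\|\nu\|\leq\|p_\nu\|_{L^1}$.

\begin{example}
On $\cM=\R^m$ the diffusion mixtures are the mixtures $\sum_jw_j\cN(y_j,t_jI)$ of spherical Gaussians. Our assumptions also cover hyperbolic spaces and all compact manifolds, such as spheres, tori and rotation groups of dimension at least two. There the components are the Brownian normal distributions of \citet{EHHS23}.
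\end{example}

\begin{example}\label{ex:triangle}
Let $v_1,v_2,v_3$ be the third roots of unity in $\R^2\cong\C$, and let
\begin{equation*}
\nu=\tfrac13\sum_{j=1}^3\delta_{(\eps v_j,\,t)}-\delta_{(0,\,t+\eps^2/2)}.
\end{equation*}
For a smooth function $h$, Taylor's formula gives $\nu(h)=\frac{\eps^2}{2}\cL h(0,t)+O(\eps^3)$. The leading term vanishes for every caloric function, so arguments based on strong identifiability break down in the plane as well. The next order is detected by the harmonic function $\operatorname{Re}(y_1+\mathrm{i}y_2)^3$, to which $\nu$ assigns the value $\eps^3$. Here four atoms produce a cancellation of order three. On the line, the three atoms of $\frac12\delta_{(-\eps,t)}+\frac12\delta_{(\eps,t)}-\delta_{(0,t+\eps^2)}$ already produce one of order four.
\end{example}

The following theorem says that for $m\geq2$, a cluster of $q+1$ atoms never produces a cancellation of order greater than $q$.

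\begin{theorem}\label{thm:inverse}
Let $K,q\geq1$ be integers and let $r>0$. There is a constant $C$ such that
\begin{equation}\label{eq:inverse}
S_1(\nu)\leq C\|\nu\|
\end{equation}
for every non-zero signed measure $\nu$ on $\Theta$ with at most $K$ atoms, of which at most $q+1$ lie in any ball of radius $r$. If $\cM$ is compact, then for every integer $s\geq0$ there is a constant $C_s$ such that
\begin{equation}\label{eq:norms}
\|p_\nu\|_{C^s(\cM)}\leq C_s\|\nu\|
\end{equation}
for every signed measure $\nu$ on $\Theta$ with at most $K$ atoms.
\end{theorem}

\begin{cor}\label{cor:inverse}
There is a constant $C$ such that
\begin{equation}\label{eq:global}
W_{2k-1}(G,G')^{2k-1}\leq C\|G-G'\|\qquad\text{for all }G,G'\in\cG_k.
\end{equation}
If $G_0\in\cG_k$ has exactly $k_0$ atoms and $q=2(k-k_0)+1$, then there are $\eta_0>0$ and $C$ such that
\begin{equation}\label{eq:local}
W_q(G,G')^q\leq C\|G-G'\|\qquad\text{for all }G\in\cG_k(G_0,\eta_0),\ G'\in\cG_k.
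\end{equation}
\end{cor}

\begin{proof}
Theorem \ref{thm:inverse} with $K=2k$ and $q=2k-1$, together with Lemma \ref{lem:transport}, gives \eqref{eq:global}.

For \eqref{eq:local}, choose $r$ such that the atoms of $G_0$ are more than $4r$ apart. Choose $\eta_0$ such that $2\eta_0$ is less than $r$ times the smallest weight of $G_0$. A measure in $\cG_k(G_0,2\eta_0)$ then has an atom within distance $r$ of each atom of $G_0$, and hence at most $k-k_0+1$ atoms in any ball of radius $r$. If $W_1(G,G')\leq\eta_0$, this applies to both $G$ and $G'$, so that \eqref{eq:inverse} holds for $G-G'$ with the stated $q$. If $W_1(G,G')>\eta_0$, then $\|G-G'\|$ is bounded below by \eqref{eq:global}, while $W_q\leq\diam\Theta$.
\end{proof}

\subsection{Spatially harmonic polynomials}\label{sub:harmonic}

Write $\xi=(x,s)\in\R^m\times\R$, and let $\Delta_0$ be the flat Laplacian in $x$. Let $\cP$ be the space of real polynomials $P(x,s)$ with $\Delta_0P=0$, and let $\cP_N$ consist of those of degree at most $N$. Degree always means ordinary total degree, so $s$ has degree one. Each $\cP_N$ has a basis of homogeneous polynomials. By an \emph{operator} we mean a differential operator on $\R^{m+1}$ with constant real coefficients.

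The next lemma is the only step where we need $m\geq2$.

\begin{lemma}\label{lem:null}
Let $\xi_1,\ldots,\xi_B\in\R^{m+1}$ be distinct, let $T_b$ be operators of order at most $K_b-1$, and put $K=K_1+\cdots+K_B$. Assume that $(T_1P)(0)\neq0$ for some $P\in\cP$. Then there is $P\in\cP_{K-1}$ with
\begin{equation*}
\sum_{b=1}^B(T_bP)(\xi_b)\neq0.
\end{equation*}
\end{lemma}

\begin{proof}
Write $T_b=\sigma_b(\partial)$ with real polynomials $\sigma_b$. For $\omega=(\zeta,\tau)\in\C^m\times\C$, let
\begin{equation*}
Q(\omega)=\zeta_1^2+\cdots+\zeta_m^2,\qquad F(\omega)=\sigma_1(\omega)\prod_{b=2}^B\omega\cdot(\xi_1-\xi_b),
\end{equation*}
where the dot is the bilinear product. We claim that there is $\omega$ with $Q(\omega)=0$ and $F(\omega)\neq0$.

Since $m\geq2$, the polynomial $Q$ is square-free over $\C$ and irreducible over $\R$. If the claim failed, $Q$ would divide $F$ by the Nullstellensatz, and the quotient would be real. Then $Q$ would divide one of the real factors of $F$. The linear factors are non-zero and have smaller degree than $Q$, so $Q$ would divide $\sigma_1$. This gives $T_1=T'\Delta_0$, so $T_1$ annihilates $\cP$, contrary to the assumption.

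Fix such an $\omega$. As $Q(\omega)=0$, the real and imaginary parts of $\xi\mapsto(\omega\cdot\xi)^j$ lie in $\cP_j$. Applying the functional in the statement to $e^{z\omega\cdot\xi}$ gives the entire function
\begin{equation*}
\Phi(z)=\sum_{b=1}^B\sigma_b(z\omega)\,e^{z\omega\cdot\xi_b}.
\end{equation*}
If the functional vanished on $\cP_{K-1}$, we would have $\Phi^{(j)}(0)=0$ for $0\leq j\leq K-1$. The function $\Phi$ solves the equation $\prod_b(\frac{d}{dz}-\omega\cdot\xi_b)^{K_b}\Phi=0$ of order $K$, so it would vanish identically. This is impossible, because exponentials with distinct exponents are linearly independent over the polynomials, $\omega\cdot\xi_1$ differs from all other exponents, and $\sigma_1(\omega)\neq0$.
\end{proof}

We next relate $\cP$ to caloric functions on $\cZ$. Let $\theta_i=(y_i,t_i)$ converge to $\theta_\infty=(y_\infty,t_\infty)\in\cZ$. Choose a chart around $y_\infty$ in which the matrix $g$ of the metric satisfies $g(y_\infty)=I$, and use it to identify a neighborhood of $\theta_\infty$ with an open subset of $\R^{m+1}$. The linear maps $A_i(x,s)=(g(y_i)^{1/2}x,s)$ converge to the identity. All statements about sequences are meant for sufficiently large $i$. The following two lemmas are proved in Appendix \ref{app:caloric}.

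\begin{lemma}\label{lem:indep}
Let $\vartheta_1,\ldots,\vartheta_B\in\cZ$ be distinct, and let $T_b$ be an operator in such a chart around $\vartheta_b$. If $\sum_b(T_bh_f)(\vartheta_b)=0$ for all $f\in C_c^\infty(\cM)$, then $(T_bh)(\vartheta_b)=0$ for every $b$ and every caloric function $h$.
\end{lemma}

\begin{lemma}\label{lem:jets}
Let $P$ be a homogeneous polynomial of degree $l$ on $\R^{m+1}$, and consider the expansion
\begin{equation}\label{eq:leading}
h(\theta_i+\xi)=P(A_i\xi)+O(|\xi|^{l+1}).
\end{equation}
\begin{enumerate}
\item If a caloric function $h$ satisfies \eqref{eq:leading} for some $i$, then $P\in\cP$.
\item If $P\in\cP$, then for each $i$ there is a caloric function $h=h_{P,i}$ satisfying \eqref{eq:leading}. These functions can be taken from a bounded subset of one finite-dimensional space of caloric functions, with $h_{1,i}\equiv1$.
\end{enumerate}
\end{lemma}

\subsection{Collapsing clusters}\label{sub:clusters}

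Call a sequence of smooth functions \emph{$C^\infty$-bounded} on a set if each partial derivative is bounded there uniformly in $i$. We use the following consequence of Taylor's formula. Let $H_i$ be $C^\infty$-bounded near $0$ with $H_i(\xi)=O(|\xi|^l)$, and let $0<\sigma_i\to0$. Then $\sigma_i^{-l}H_i(\sigma_i\,\cdot)$ differs from the degree $l$ Taylor term of $H_i$ by a sequence that tends to zero on every ball, together with all its derivatives. In particular, it is $C^\infty$-bounded on every ball, and
\begin{equation}\label{eq:zoom}
\sigma_i^{-l}h_{P,i}(\theta_i+\sigma_i\,\cdot)\longrightarrow P\quad\text{locally uniformly with all derivatives.}
\end{equation}

The next lemma describes a cluster seen from a scale $\rho_i$ much larger than its diameter. After normalization it acts on caloric functions as a non-trivial derivative of order at most $K-1$.

\begin{lemma}\label{lem:cluster}
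Let $1\leq K\leq q+1$. Let $\nu_i$ be non-zero signed measures on $\cZ$ with at most $K$ atoms, let $\theta_i\in\supp\nu_i$ converge to $\theta_\infty\in\cZ$, and put $\eps_i=\diam\supp\nu_i$. Let $\rho_i>0$ satisfy $\eps_i/\rho_i\to0$, and assume that either $\rho_i\to0$ or $\rho_i\equiv1$. Along a subsequence there are numbers $\lambda_i>0$ and an operator $T$ of order at most $K-1$ with the following properties.
\begin{enumerate}
\item[(a)] Whenever $h_i$ are caloric and $H_i=h_i(\theta_i+\rho_i\,\cdot)$ is $C^\infty$-bounded near $0$,
\begin{equation*}
\lambda_i\nu_i(h_i)-(TH_i)(0)\longrightarrow0.
\end{equation*}
\item[(b)] If $\rho_i\to0$, then $(TP)(0)\neq0$ for some $P\in\cP$. If $\rho_i\equiv1$, then $(Th)(\theta_\infty)\neq0$ for some caloric $h$.
\item[(c)] The sequence $\lambda_iS_{\rho_i}(\nu_i)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The three properties persist along further subsequences, so we pass to subsequences freely. We use induction on $K$. For $K=1$, take $\lambda_i=1/|\nu_i(\cZ)|$ and $T=\pm1$.

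Let $K\geq2$ and $N=K-1$. By the induction hypothesis we may assume that each $\nu_i$ has exactly $K$ atoms, so $0<\eps_i\to0$. We may also assume that the images of the atoms under $\theta\mapsto(\theta-\theta_i)/\eps_i$ converge. Their distinct limits $\xi_1,\ldots,\xi_B$ form a set of diameter one containing $0$. Hence $B\geq2$, and the number $K_b$ of atoms converging to $\xi_b$ is less than $K$.

Split $\nu_i=\sum_b\nu_{i,b}$ accordingly. Each $\supp\nu_{i,b}$ has diameter $o(\eps_i)$, so the induction hypothesis applies at scale $\eps_i$, with an atom of $\nu_{i,b}$ as base point. It yields numbers $\lambda_{i,b}$ and operators $T_b$ of order at most $K_b-1$. Put $\kappa_i=\min_b\lambda_{i,b}$. We may assume that $\kappa_i/\lambda_{i,b}\to\gamma_b\in[0,1]$ and, after relabeling, that $\gamma_1=1$. The rescaled base points converge to the $\xi_b$. Therefore, if $h_i$ are caloric and $\widetilde H_i=h_i(\theta_i+\eps_i\,\cdot)$ is $C^\infty$-bounded on $\{|\xi|<2\}$, then
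\begin{equation}\label{eq:fine}
\kappa_i\nu_i(h_i)-\sum_{b=1}^B\gamma_b\,(T_b\widetilde H_i)(\xi_b)\longrightarrow0.
\end{equation}
Moreover, $\kappa_iS_{\eps_i}(\nu_i)$ is bounded, by the first part of Lemma \ref{lem:transport}.

Let $(P_\alpha)$ be a basis of $\cP_N$ which consists of homogeneous polynomials of degrees $l_\alpha$ and contains the constant $1$. Define
\begin{equation*}
u_{\alpha,i}=\rho_i^{-l_\alpha}h_{P_\alpha,i},\qquad U_{\alpha,i}=u_{\alpha,i}(\theta_i+\rho_i\,\cdot),\qquad \frac1{\lambda_i}=\max_\alpha|\nu_i(u_{\alpha,i})|.
\end{equation*}
The functions $U_{\alpha,i}$ are $C^\infty$-bounded near $0$ and have leading terms $P_\alpha\circ A_i$. We prove two claims.
\begin{description}
\item[Claim 1:] The numbers $\lambda_i$ are finite, and $\lambda_i\leq C\kappa_i(\rho_i/\eps_i)^N$.
\item[Claim 2:] There are operators $\Lambda_{\alpha,i}$ of order at most $N$, with bounded coefficients, such that for every caloric $h$ and $H=h(\theta_i+\rho_i\,\cdot)$,
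\begin{equation*}
H-\sum_\alpha(\Lambda_{\alpha,i}H)(0)\,U_{\alpha,i}=O(|\xi|^{N+1}).
\end{equation*}
\end{description}

For Claim 1, note that $T_1$ satisfies (b) at a scale tending to zero. Lemma \ref{lem:null} therefore gives an index $\alpha$ with $\sum_b\gamma_b(T_bP_\alpha)(\xi_b)\neq0$. Apply \eqref{eq:fine} to $h_i=\eps_i^{-l_\alpha}h_{P_\alpha,i}$. By \eqref{eq:zoom} there is $c>0$ with
\begin{equation*}
\kappa_i|\nu_i(u_{\alpha,i})|\geq c\,(\eps_i/\rho_i)^{l_\alpha}\geq c\,(\eps_i/\rho_i)^N,
\end{equation*}
which is the claim.

For Claim 2, we eliminate the Taylor terms of $H$ in increasing degree. Suppose that those of degree less than $l\leq N$ have been removed by subtracting multiples of the $U_{\alpha,i}$ with $l_\alpha<l$. What remains is still a rescaled caloric function. By the first part of Lemma \ref{lem:jets}, its term of degree $l$ is $P\circ A_i$, where $P$ is a linear combination of the $P_\alpha$ with $l_\alpha=l$. We subtract the same combination of the $U_{\alpha,i}$. The coefficients are read off by fixed linear functionals on the homogeneous polynomials of degree $l$, chosen dual to these $P_\alpha$. The maps $A_i^{-1}$ and the Taylor coefficients of the $U_{\alpha,i}$ are bounded. Hence each coefficient is a linear functional of the Taylor polynomial of $H$ of degree $N$, with norm bounded in $i$. This proves the claim.

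We now prove (a). Given $h_i$ as there, the numbers $c_{\alpha,i}=(\Lambda_{\alpha,i}H_i)(0)$ are bounded and $r_i=h_i-\sum_\alpha c_{\alpha,i}u_{\alpha,i}$ is caloric. The functions $r_i(\theta_i+\rho_i\,\cdot)$ are $C^\infty$-bounded near $0$, and they are $O(|\xi|^{N+1})$ by Claim 2. Thus $(\rho_i/\eps_i)^{N+1}r_i(\theta_i+\eps_i\,\cdot)$ is $C^\infty$-bounded on $\{|\xi|<2\}$. By \eqref{eq:fine} we get $\kappa_i\nu_i(r_i)=O((\eps_i/\rho_i)^{N+1})$, and Claim 1 turns this into $\lambda_i\nu_i(r_i)=O(\eps_i/\rho_i)$. Consequently
\begin{equation*}
\lambda_i\nu_i(h_i)=(T^{(i)}H_i)(0)+o(1),\qquad T^{(i)}=\sum_\alpha\lambda_i\nu_i(u_{\alpha,i})\,\Lambda_{\alpha,i}.
\end{equation*}
The operators $T^{(i)}$ do not depend on $h_i$, and they have order at most $N$ and bounded coefficients. We pass to a subsequence along which they converge to an operator $T$, and (a) follows.

For (b), we may assume that $|\lambda_i\nu_i(u_{\alpha,i})|=1$ for one fixed $\alpha$. Then $|(TU_{\alpha,i})(0)|\to1$ by (a). If $\rho_i\to0$, then $U_{\alpha,i}\to P_\alpha$ by \eqref{eq:zoom}. If $\rho_i\equiv1$, a subsequence of $h_{P_\alpha,i}$ converges in its finite-dimensional space to a caloric function $h$, and $U_{\alpha,i}\to h(\theta_\infty+\cdot)$. In both cases all derivatives converge, which gives (b).

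Finally, $\lambda_i|\nu_i(\cZ)|\leq1$, because the constant $1$ is among the $u_{\alpha,i}$. The second part of Lemma \ref{lem:transport} and Claim 1 give
\begin{equation*}
\lambda_iS_{\rho_i}(\nu_i)\leq\max\big\{C(\eps_i/\rho_i)^{q-N}\kappa_iS_{\eps_i}(\nu_i),\,1\big\}.
\end{equation*}
This is bounded since $N\leq q$, and (c) is proved.
\end{proof}

\subsection{Proof of the main inequality}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $\nu_i$ be any sequence of measures as in the first assertion. Along a subsequence the number of atoms is constant and the atoms converge. Let $\vartheta_1,\ldots,\vartheta_B\in\Theta$ be their distinct limits, and split $\nu_i=\sum_b\nu_{i,b}$ accordingly. Each $\nu_{i,b}$ has at most $q+1$ atoms, so Lemma \ref{lem:cluster} applies to it with $\rho_i\equiv1$ and gives $\lambda_{i,b}$ and $T_b$. As before, put $\kappa_i=\min_b\lambda_{i,b}$ and assume that $\kappa_i/\lambda_{i,b}\to\gamma_b$ with $\gamma_1=1$. Then $\kappa_iS_1(\nu_i)$ is bounded, and
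\begin{equation}\label{eq:macro}
\kappa_i\nu_i(h_i)-\sum_{b=1}^B\gamma_b\,(T_bh_i)(\vartheta_b)\longrightarrow0
\end{equation}
for all caloric functions $h_i$ that are $C^\infty$-bounded near the points $\vartheta_b$.

Consider the smooth function $u(x)=\sum_b\gamma_b\,(T_b\,p(x,\cdot))(\vartheta_b)$ on $\cM$. For $f\in C_c^\infty(\cM)$ we have $\int fu\,dx=\sum_b\gamma_b(T_bh_f)(\vartheta_b)$. Property (b) of $T_1$ and Lemma \ref{lem:indep} show that $u$ is not identically zero. Hence $\int f_ju\,dx\neq0$ for some $j$, and \eqref{eq:macro} with $h_i=h_{f_j}$ gives
\begin{equation*}
\liminf_{i\to\infty}\kappa_i\|\nu_i\|>0.
\end{equation*}
It is therefore impossible that $S_1(\nu_i)\geq i\|\nu_i\|$ for all $i$, and this proves \eqref{eq:inverse}.

Now let $\cM$ be compact, and take $q=K$, so that the condition on balls is empty. The norm $\|p_{\nu_i}\|_{C^s}$ equals $|\nu_i(h_i)|$, where $h_i(\theta)$ is a derivative of $p(x,\theta)$ in $x$ of order at most $s$, taken at some point $x_i$ in one of finitely many charts. These functions are caloric and $C^\infty$-bounded near $\Theta$. By \eqref{eq:macro}, $\kappa_i\|p_{\nu_i}\|_{C^s}$ is bounded, and \eqref{eq:norms} follows in the same way.
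\end{proof}

\section{Asymptotic analysis}

We now turn Corollary \ref{cor:inverse} into rates of convergence and show that they cannot be improved. Let $X_1,\ldots,X_n$ be an i.i.d.\ sample from $\bP_G$ with $G\in\cG_k$, and let $\bP_n$ be its empirical measure. Constants may depend on $\cM$, $\Theta$ and $k$, and in local statements on $G_0$ and $\eta$, but never on $G$ or $n$.

\begin{definition}
The \emph{likelihood estimator} $\widehat G_n$ and the \emph{distance estimator} $\widetilde G_n$ are measurable selections of minimizers over $G'\in\cG_k$ of
\begin{equation*}
L_n(G')=-\frac1n\sum_{a=1}^n\ln p_{G'}(X_a)\qquad\text{and}\qquad|\bP_n-\bP_{G'}|_*,
\end{equation*}
respectively.
\end{definition}

Both exist, since the criteria are continuous and $\cG_k$ is compact. For $k=1$, the first is the joint estimator of diffusion mean and variance of \citet{EHHS23}, restricted to $\Theta$. The second is a minimum distance estimator of the kind studied by \citet{WMN23}.

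\begin{lemma}\label{lem:upper}
For all $G\in\cG_k$ we have $\E_G\|\widetilde G_n-G\|\leq2n^{-1/2}$. If $\cM$ is compact, then also $\E_G\|\widehat G_n-G\|\leq Cn^{-1/2}$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\|\widetilde G_n-G\|\leq2|\bP_n-\bP_G|_*$, and $\E_G|\bP_n-\bP_G|_*^2\leq1/n$ because $|f_j|\leq1$.

Let $\cM$ be compact, fix an integer $s>m/2$, and put $Z_n=\|\bP_n-\bP_G\|_{H^{-s}}$. By the Sobolev embedding theorem, the point masses are bounded in the Hilbert space $H^{-s}(\cM)$. Hence $\E_GZ_n^2\leq C/n$. Write $\nu=\widehat G_n-G$ and
\begin{equation*}
\ell=\ln p_{\widehat G_n}-\ln p_G=p_\nu\int_0^1\frac{d\sigma}{(1-\sigma)p_G+\sigma p_{\widehat G_n}}.
\end{equation*}
On $\cM\times\Theta$ the heat kernel is bounded away from zero and has bounded derivatives. Thus $\|\ell\|_{H^s}\leq C\|p_\nu\|_{C^s}\leq C\|\nu\|$ by \eqref{eq:norms}. By definition of $\widehat G_n$ we have $\bP_n(\ell)\geq0$, and Pinsker's inequality yields
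\begin{equation*}
\tfrac12\|\nu\|^2\leq\tfrac12\|p_\nu\|_{L^1}^2\leq-\bP_G(\ell)\leq(\bP_n-\bP_G)(\ell)\leq CZ_n\|\nu\|.
\end{equation*}
Therefore $\|\nu\|\leq CZ_n$, and we take expected values.
\end{proof}

The lower bound comes from the usual pair of mixtures with matching moments, cf.\ \citet{HK18,WY20}, placed along a geodesic.

\begin{lemma}\label{lem:lower}
Let $G_0\in\cG_k$ have exactly $k_0$ atoms, at least one of them in the interior of $\Theta$. Let $q=2(k-k_0)+1$ and $\eta>0$. There is $c>0$ such that for all $n\geq1$ and every estimator $G_n$,
\begin{equation*}
\sup_{G\in\cG_k(G_0,\eta)}\E_G\big[W_1(G_n,G)\big]\geq c\,n^{-1/(2q)}.
\end{equation*}
The same bound holds for estimating only the marginal of $G$ on $\cM$, or only its marginal on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\theta_0=(y_0,t_0)$ be an interior atom, with weight $w$. Let $\gamma$ be a unit speed geodesic in $\cZ$ with $\gamma(0)=\theta_0$. For small $\eps>0$ define
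\begin{equation*}
G^\pm=G_0-w\delta_{\theta_0}+w\,2^{1-q}\sum_{0\leq j\leq q,\ (-1)^j=\pm1}\binom qj\delta_{\gamma(j\eps)}.
\end{equation*}
Each sum has $k-k_0+1$ terms, so $G^\pm\in\cG_k(G_0,\eta)$. Integrating the distance to the set $\{\gamma(j\eps):0\leq j\leq q,\ j\text{ even}\}$ against $G^--G^+$ shows that $W_1(G^+,G^-)\geq w\eps$.

The function $p_{G^+}(x)-p_{G^-}(x)$ is a constant multiple of a finite difference of $\sigma\mapsto p(x,\gamma(\sigma))$, of order $q$ and step $\eps$. By \eqref{eq:gauss} and its version for derivatives,
\begin{equation*}
\int_\cM\frac{(p_{G^+}-p_{G^-})^2}{p_{G^-}}\,dx\leq C\eps^{2q}\int_\cM e^{-0.2\dist(x,y_0)^2/t_0}\,dx\leq C\eps^{2q},
\end{equation*}
since the volume of balls grows at most exponentially. Take $\eps=c'n^{-1/(2q)}$ with $c'$ small. The Kullback--Leibler divergence between the two laws of the sample is then at most $1/2$, and so is their total variation distance. By Le Cam's two point argument, see \citet[Chapter 2]{T09}, every estimator has risk at least $w\eps/4$ at $G^+$ or at $G^-$. For the two marginals, let $\gamma$ run in $\cM\times\{t_0\}$ or in $\{y_0\}\times(0,\infty)$.
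\end{proof}

\subsection{The minimax rate}

\begin{theorem}[\textbf{Minimax rate}]\label{thm:global}
Let $\cM$ be a connected complete Riemannian manifold of dimension $m\geq2$ with Ricci curvature bounded below. Let $\Theta\subset\cM\times(0,\infty)$ be compact with non-empty interior, and let $k\geq1$. There are constants $c,C>0$ such that for all $n\geq1$,
\begin{equation*}
c\,n^{-\frac1{4k-2}}\leq\inf_{G_n}\sup_{G\in\cG_k}\E_G\big[W_1(G_n,G)\big]\leq\sup_{G\in\cG_k}\E_G\big[W_{2k-1}(\widetilde G_n,G)\big]\leq C\,n^{-\frac1{4k-2}},
\end{equation*}
where the infimum is over all estimators. If $\cM$ is compact, the same holds with the likelihood estimator $\widehat G_n$ in place of $\widetilde G_n$.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lem:lower} with $k_0=1$. By \eqref{eq:global} and Lemma \ref{lem:upper}, the expected value of $W_{2k-1}^{2k-1}$ is at most $Cn^{-1/2}$ for either estimator. Jensen's inequality gives the upper bound.
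\end{proof}

Passing to a marginal does not increase Wasserstein distances. By the last assertion of Lemma \ref{lem:lower}, $n^{-1/(4k-2)}$ is therefore also the minimax rate for the distribution of the means alone, and for that of the variances alone. With unrestricted covariance matrices these two rates differ \citep{Z26}.

\subsection{Local rates}

The worst case arises when all components are close together. The same estimators converge faster when the components form several separate groups.

\begin{theorem}\label{thm:local}
In the setting of Theorem \ref{thm:global}, let $G_0\in\cG_k$ have exactly $k_0$ atoms, at least one of them in the interior of $\Theta$. For every sufficiently small $\eta>0$,
\begin{equation*}
\inf_{G_n}\sup_{G\in\cG_k(G_0,\eta)}\E_G\big[W_1(G_n,G)\big]\asymp n^{-\frac1{4(k-k_0)+2}}.
\end{equation*}
The upper bound is attained in $W_{2(k-k_0)+1}$ by $\widetilde G_n$, and also by $\widehat G_n$ if $\cM$ is compact.
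\end{theorem}

\begin{proof}
Combine \eqref{eq:local}, Lemma \ref{lem:upper} and Jensen's inequality for the upper bound. The lower bound is Lemma \ref{lem:lower}.
\end{proof}

These are the rates that \citet{HK18} found for strongly identifiable families.

\begin{remark}
The condition $m\geq2$ cannot be dropped, since for $\cM=\R$ and $k\geq2$ the minimax rate is $n^{-1/(8k-4)}$ by \citet{Z26}. Our constants come from a compactness argument and are not explicit. On non-compact manifolds we have proved optimality for the distance estimator only. Since $\|\nu\|\leq\|p_\nu\|_{L^1}$, however, Corollary \ref{cor:inverse} converts any bound on the $L^1$ error of a fitted density from $\cG_k$ into a bound for its mixing measure.
\end{remark}

\section{Application: Spherical Gaussians in High Dimension}

We finally let $\cM=\R^d$ and allow the dimension to grow with the sample size. Fix $R>0$ and $0<t_-<t_+$, and let $\cG_{k,d}$ denote the class $\cG_k$ for $\Theta=\{y\in\R^d:|y|\leq R\}\times[t_-,t_+]$. For a known common variance, the rate below is due to \citet{DWYZ23}. We follow their reduction of the dimension and their choice of test family. The new ingredient is Theorem \ref{thm:global}.

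\begin{theorem}\label{thm:highdim}
Let $k\geq2$. For all $d\geq2$ and $n\geq1$,
\begin{equation*}
\inf_{G_n}\sup_{G\in\cG_{k,d}}\E_G\big[W_1(G_n,G)\big]\asymp\min\Big\{1,\Big(\frac dn\Big)^{1/4}\Big\}+n^{-\frac1{4k-2}},
\end{equation*}
with constants depending only on $k$, $R$, $t_-$ and $t_+$.
\end{theorem}

\begin{proof}
We begin with the upper bound. The finitely many dimensions $d\leq k$ are covered by Theorem \ref{thm:global}. For $d\geq n$ it suffices that $\diam\Theta\leq2R+t_+$. So let $k<d<n$, and split the sample into two halves. The matrix of second moments is
\begin{equation*}
\Sigma=\E_G[XX^T]=\sum_jw_jy_jy_j^T+\Big(\sum_jw_jt_j\Big)I.
\end{equation*}
Let $\widehat\Sigma$ be its empirical version from the first half. The eigenvalues of $\Sigma$ lie in $[t_-,R^2+t_+]$, and the one-dimensional projections of $X$ have bounded sub-Gaussian norm. Multiplying the observations by independent random signs centers them without changing $\widehat\Sigma$. Thus \citet[Theorem 4.7.1]{V18} gives $\E_G\|\widehat\Sigma-\Sigma\|_{\mathrm{op}}\leq C\sqrt{d/n}$.

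Let $\Pi$ be the orthogonal projection onto the span of $k$ leading eigenvectors of $\widehat\Sigma$. Let $\Pi_0$ be an orthogonal projection of rank $k$ whose range contains all $y_j$. Since $\tr\Pi=\tr\Pi_0$ and $\tr(\Pi\widehat\Sigma)\geq\tr(\Pi_0\widehat\Sigma)$,
\begin{equation*}
\sum_jw_j|y_j-\Pi y_j|^2=\tr\big((\Pi_0-\Pi)\Sigma\big)\leq\tr\big((\Pi_0-\Pi)(\Sigma-\widehat\Sigma)\big)\leq2k\|\widehat\Sigma-\Sigma\|_{\mathrm{op}}.
\end{equation*}
Hence $G^\Pi=\sum_jw_j\delta_{(\Pi y_j,t_j)}$ satisfies $\E_G[W_1(G^\Pi,G)]\leq C(d/n)^{1/4}$. Conditionally on the first half, the projected observations of the second half form a sample from the diffusion mixture with mixing measure $G^\Pi$ on the range of $\Pi$. This is a Euclidean space of dimension $k\geq2$, so Theorem \ref{thm:global} provides an estimator of $G^\Pi$ with risk at most $Cn^{-1/(4k-2)}$. The triangle inequality completes the upper bound.

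For the lower bound, use the pair $G^\pm$ of Lemma \ref{lem:lower} with $k_0=1$, $y_0=0$ and $\gamma$ running along the first coordinate axis at a fixed time. The other coordinates are independent of the first and have the same law under $G^+$ and $G^-$. The resulting bound $cn^{-1/(4k-2)}$ is therefore uniform in $d$, and it suffices when $d$ is bounded.

For large $d$, choose at least $e^{cd}$ unit vectors $v$ whose pairwise inner products are at most $1/2$ in absolute value. With $t=t_+$ and $0<\eps\leq\min\{R,\sqrt t\}$, put $G_v=\frac12\delta_{(\eps v,t)}+\frac12\delta_{(-\eps v,t)}$. These measures are at mutual $W_1$-distance at least $\eps$. The $\chi^2$-divergence of $\bP_{G_v}$ from $\cN(0,tI)$ equals $\cosh(\eps^2/t)-1\leq\eps^4/t^2$. Fano's inequality with $\eps=c'\min\{1,(d/n)^{1/4}\}$ and $c'$ small shows that the minimax risk is at least a constant multiple of $\eps$.
\end{proof}

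Equivalently, for fixed $k\geq2$, every $d\geq2$ and small $\eps$, the number of observations needed to estimate the mixing measure to accuracy $\eps$ is of exact order $d\eps^{-4}+\eps^{-(4k-2)}$, whether the components share a known variance or each has an unknown one.

\appendix

\section{Auxiliary Results}

\subsection{Proof of Lemma \ref{lem:transport}}\label{app:transport}

\begin{proof}
For the first part, let $A$ be a subset of $\supp(\nu+\nu')$ and split it into $A\cap\supp\nu$ and $A\cap\supp\nu'$. The distance from either piece to the rest of its own support is at least the distance from $A$ to the rest of $\supp(\nu+\nu')$. The triangle inequality for the masses gives the assertion.

For the second part, the set $A=\supp\nu$ contributes $|\nu(\cZ)|$. Any other set is at distance at most $\eps$ from its complement in the support, so its contribution to $S_\rho$ is $(\eps/\rho)^q$ times its contribution to $S_\eps$.

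For the third part, leave the common mass of $G$ and $G'$ in place and transport the positive part of $\nu=G-G'$ to its negative part as follows. Start from the partition of $\supp\nu$ into points, and repeatedly merge two blocks $A,A'$ at minimal distance. At each merger, match as much as possible of the positive and negative mass still unmatched in $A\cup A'$. By induction, the unmatched mass in a block $A$ has one sign and total amount $|\nu(A)|$. Thus the merger of $A$ and $A'$ moves mass at most $|\nu(A)|$, and nothing is left at the end.

By minimality, $\dist(A,A')=\dist(A,\supp\nu\setminus A)$. These distances do not decrease from one merger to the next, so $\diam(A\cup A')\leq2k\dist(A,A')$. Each merger therefore costs at most
\begin{equation*}
(2k)^q\,|\nu(A)|\dist(A,\supp\nu\setminus A)^q\leq(2k)^q\max\{1,\diam\Theta\}^q\,S_1(\nu),
\end{equation*}
and there are fewer than $2k$ mergers.
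\end{proof}

\subsection{Proofs of Lemmas \ref{lem:indep} and \ref{lem:jets}}\label{app:caloric}

Both proofs use the following form of backward uniqueness.
\begin{description}
\item[Claim:] Let $0<\tau_1<\cdots<\tau_J$, and let $v_1,\ldots,v_J$ be distributions on $\cM$ with finite support. If $\sum_av_a(h_f(\cdot,\tau_a))=0$ for all $f\in C_c^\infty(\cM)$, then all $v_a$ vanish.
\end{description}
To see this, let $D$ be the non-negative self-adjoint extension of $-\frac12\Delta$ on $L^2(\cM)$, so that $h_f(\cdot,t)=e^{-tD}f$. By local elliptic regularity, if $D^j\varphi_i\to D^j\varphi$ in $L^2$ for all $j\geq0$, then $\varphi_i\to\varphi$ locally uniformly with all derivatives. As $D^je^{-tD}$ is bounded for $t>0$, the assumed identity extends to all $f\in L^2(\cM)$.

For $\varphi\in C_c^\infty(\cM)$ insert $f=e^{\tau_1D}\mathbf 1_{[0,L]}(D)\varphi$ and let $L\to\infty$. Since $\varphi$ is in the domain of every power of $D$, we obtain
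\begin{equation*}
v_1(\varphi)=-\sum_{a\geq2}v_a\big(e^{-(\tau_a-\tau_1)D}\varphi\big).
\end{equation*}
The heat kernel is smooth, so the right-hand side is the integral of $\varphi$ against a smooth function. A smooth function with finite support is zero, hence $v_1=0$. The claim follows by induction on $J$.

\begin{proof}[Proof of Lemma \ref{lem:indep}]
Write $\vartheta_b=(y_b,t_b)$. Replacing each $\partial_t$ by $\frac12\Delta$, we find a distribution $v_b$ supported in $\{y_b\}$ such that $(T_bh)(\vartheta_b)=v_b(h(\cdot,t_b))$ for all caloric $h$. Add up those $v_b$ that belong to the same time. By the claim, each of these sums vanishes. The terms of such a sum are supported at different points, so every $v_b$ is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jets}]
We use the coordinates $\xi=(x,s)=A_i(\theta-\theta_i)$, in which \eqref{eq:leading} reads $h=P+O(|\xi|^{l+1})$. In these coordinates
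\begin{equation*}
\cL=\tfrac12\Delta_0+\mathcal B_i,\qquad \mathcal B_i=\tfrac12\sum_{a,b}\big(g_i^{ab}(x)-\delta^{ab}\big)\partial_a\partial_b+\sum_a\beta_i^a(x)\partial_a-\partial_s,
\end{equation*}
where $g_i^{ab}(0)=\delta^{ab}$ and the coefficients are $C^\infty$-bounded near $0$. Thus $\mathcal B_i$ lowers the order of vanishing at $0$ by at most one.

The first part is trivial for $l\leq1$. For $l\geq2$ we have $0=\cL h=\frac12\Delta_0P+O(|\xi|^{l-1})$. Since $\Delta_0P$ is homogeneous of degree $l-2$, it vanishes.

For the second part we take a constant function if $l=0$, so let $l\geq1$. We first build an approximate solution. For $j\geq1$, the operator $\Delta_0$ maps the homogeneous polynomials of degree $j+1$ in $(x,s)$ onto those of degree $j-1$. We fix a right inverse for each $j$. The polynomial $Q_l=P$ satisfies $\cL Q_l=O(|\xi|^{l-1})$. If $\cL Q_j=O(|\xi|^{j-1})$, we use the right inverse to add a homogeneous polynomial of degree $j+1$ that cancels the Taylor term of degree $j-1$ of $\cL Q_j$. The result $Q_{j+1}$ satisfies $\cL Q_{j+1}=O(|\xi|^j)$. We stop at $Q=Q_{2l}$. Its coefficients are bounded in $i$, and
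\begin{equation*}
Q=P+O(|\xi|^{l+1}),\qquad\cL Q=O(|\xi|^{2l-1}).
\end{equation*}

Next, consider the linear map that sends $f\in C_c^\infty(\cM)$ to the Taylor polynomial of degree $2l$ of $h_f(\cdot,t_\infty)$ at $y_\infty$. By the claim with $J=1$, no non-zero linear functional annihilates its range, so it is onto. Choose a finite-dimensional subspace $\mathcal V\subset C_c^\infty(\cM)$ on which it is bijective. By continuity, the corresponding maps at $\theta_i$ are bijective on $\mathcal V$ and have bounded inverses. Hence there is a bounded sequence $\varphi_i\in\mathcal V$ such that $w=h_{\varphi_i}-Q$ satisfies $\partial_x^\beta w(0)=0$ for $|\beta|\leq2l$.

We show by induction on $j$ that $\partial_x^\beta\partial_s^jw(0)=0$ whenever $|\beta|+2j\leq2l$. The case $j=0$ has just been arranged. For $j\geq1$, the equation $\cL w=-\cL Q$ gives
\begin{equation*}
\partial_x^\beta\partial_s^jw=\tfrac12\partial_x^\beta\Delta\,\partial_s^{j-1}w+\partial_x^\beta\partial_s^{j-1}\cL Q.
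\end{equation*}
The last term vanishes at $0$ because $|\beta|+j-1\leq2l-2$. The first is a combination of derivatives $\partial_x^{\beta'}\partial_s^{j-1}w$ with $|\beta'|\leq|\beta|+2$, which vanish at $0$ by the induction hypothesis. In particular, all derivatives of $w$ of total order at most $l$ vanish at $0$. Thus $h_{P,i}=h_{\varphi_i}$ has the required properties.
\end{proof}

\end{document}
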